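\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{parskip,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand\BBC{{\mathbb C}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\A{{\mathsf A}}
\newcommand\B{{\mathsf B}}
\newcommand\C{{\mathsf C}}
\newcommand\D{{\mathsf D}}
\newcommand\E{{\mathsf E}}
\newcommand\F{{\mathsf F}}
\newcommand\G{{\mathsf G}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Or{O}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\rk{rk}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
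\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Spherical subgroups via centralizers of tori]
{Spherical subgroups of simple groups via centralizers of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connected reductive spherical subgroups of simple algebraic groups were
determined by Krämer in characteristic zero and by Knop and Röhrle in all
characteristics. We give a short proof of the full classification. It rests on
one criterion: a connected reductive subgroup $H$ of $G$ is spherical if and
only if, for every torus $A$ in $H$, the dimension of $C_H(A)/A$ is at least
that of the flag variety of $C_G(A)$. This turns sphericality into a count of
roots in which the characteristic plays no part. We use neither Krämer's
classification, nor a deformation theorem, nor the classification of maximal
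subgroups of exceptional groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\ge0$ and a connected
reductive group $G$ over $k$ with Borel subgroup $B$. One calls a closed
subgroup $H$ \emph{spherical} when some $H$-orbit is dense in $G/B$.

Our aim is a simpler proof of the classification of connected reductive
spherical subgroups of simple groups. For $p=0$ the result is Krämer's
\cite{Kr}. Work of Brundan \cite{Bru} and Lawther \cite{Law} showed that his
examples stay spherical for $p>0$, and Duckworth \cite{Duck} settled the
subgroups of maximal rank. Knop and Röhrle \cite{KR} obtained the complete
answer, and have recently used it as input for semisimple $G$ \cite{KR2}.

The proof in \cite{KR} compares subgroups with Krämer's list by means of a
deformation theorem for flat subgroup schemes. It also draws on the local
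structure theorem, on Lübeck's tables \cite{Lue}, on the maximal subgroups of
exceptional groups \cite{LS}, and on generic cohomology. We need none of these.
In their place we prove (Theorem~\ref{thm:crit}) that a connected reductive
subgroup $H$ is spherical if and only if
\[
\dim C_H(A)/A\ \ge\ \dim\bigl(\text{flag variety of }C_G(A)\bigr)
\qquad\text{for all tori }A\subseteq H .
\]
The proof takes about a page, and the criterion serves for both directions of
the classification. For example, the one pair peculiar to positive
characteristic, $\G_2\times\Sp(2)\subset\Sp(8)$ for $p=2$, is spherical
essentially because no three vertices of a regular hexagon are collinear.

Several ingredients have predecessors. For $H$ of maximal rank, the necessity
of such inequalities is Duckworth's dimension criterion \cite[Thm.~1.1]{Duck},
and our treatment of that case is close to his and to Lawther's. Ressayre
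\cite{Res} classified the spherical pairs of minimal rank by passing to
centralizers of tori, using Richardson's result on fixed points \cite{Ri2}, and
by counting the roots of $G$ above a root of $H$. We do the same in
Section~\ref{sec:exc}. What appears to be new is the sufficiency of the
inequalities. Its proof follows Luna's idea of studying closed orbits through
the fixed points of their stabilizers \cite{Lu}, and the statement resembles
the finiteness criterion for multiple flag varieties in \cite{MWZ}. From
\cite{KR} we take the idea of projecting to a Levi subgroup, the dimension
estimates for irreducible subgroups, and the division into cases for reducible
ones. All of these steps are proved below.

Sphericality is invariant under isogenies, so we may take $G$ to be exceptional
or \emph{classical}, meaning $\SL(n)$, $\Sp(2n)$ or $\SO(n)$. As in \cite{KR},
the non-simple groups $\SO(n)$ are included.

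\begin{Theorem}[Krämer, Knop--Röhrle]
Let $G$ be a classical group or a simple group of exceptional type. A proper
closed connected reductive subgroup $H$ of $G$ is spherical if and only if it
occurs in Table~\ref{tab:cl} or Table~\ref{tab:ex}. Each entry stands for one
conjugacy class, except where marked.
\end{Theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\small
\[
\begin{array}{lll|lll}
\multicolumn{3}{l|}{\text{Every }p}&\multicolumn{3}{l}{\text{Special }p}\\
H&G&&H&G\\
\hline\hline
\SO(n)^{(1)}&\SL(n)&n\ge2\\
S(\GL(m){\times}\GL(n))&\SL(m{+}n)&m\ge n\ge1\\
\SL(m)\times\SL(n)&\SL(m{+}n)&m>n\ge1\\
\Sp(2n)&\SL(2n)&n\ge2\\
\Sp(2n),\ \Gm\cdot\Sp(2n)&\SL(2n{+}1)&n\ge1\\
\hline
\GL(n)&\Sp(2n)&n\ge1&\SO(2m){\times}\Sp(2n)&\Sp(2m{+}2n)&p=2\\
\Gm\times\Sp(2n{-}2)&\Sp(2n)&n\ge2&\quad m\ge1,\ n\ge0\\
\Sp(2m){\times}\Sp(2n)&\Sp(2m{+}2n)&m,n\ge1&\G_2&\Sp(6)&p=2\\
&&&\Spin(7)&\Sp(8)&p=2\\
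&&&\G_2\times\Sp(2)&\Sp(8)&p=2\\
\hline
\SO(m)\times\SO(n)&\SO(m{+}n)&m\ge n\ge1&\SO(m){\times}\SO(n)&\SO(m{+}n{-}1)&p=2\\
\GL(n)^{(2)}&\SO(2n)&n\ge2&\quad m,n\ge3\text{ odd}\\
\SL(n)&\SO(2n)&n\ge3\text{ odd}&\G_2\times\SO(3)&\SO(9)&p=2\\
\GL(n)&\SO(2n{+}1)&n\ge2&\Delta_q\SL(2)^{(3)}&\SO(4)&p>0\\
\G_2&\SO(7),\ \SO(8)&\\
\Spin(7)^{(3)}&\SO(8)&\\
\Sp(4)\otimes\Sp(2)^{(3)}&\SO(8)&\\
\Spin(7)&\SO(9)&\\
\SO(2)\times\Spin(7)&\SO(10)&\\
\hline
\end{array}
\]
\caption{Classical $G$. There are two classes, interchanged by an outer
automorphism, for (1) if $p=2$ and $n$ is odd, for (2) if $n$ is even, and
always for (3).}
\label{tab:cl}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\[
\begin{array}{l|l|l}
G&H\text{ for every }p&H\text{ for special }p\\
\hline\hline
\G_2&\A_2,\ \A_1\widetilde\A_1&\widetilde\A_2\ (p=3)\\
\F_4&\B_4,\ \C_3\A_1&\C_4,\ \B_3\widetilde\A_1\ (p=2)\\
\E_6&\A_5\A_1,\ \Gm\D_5,\ \D_5,\ \F_4,\ \C_4\\
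\E_7&\A_7,\ \D_6\A_1,\ \Gm\E_6\\
\E_8&\D_8,\ \E_7\A_1\\
\hline
\end{array}
\]
\caption{Exceptional $G$. A tilde indicates short roots.}
\label{tab:ex}
\end{table}

Here $\Delta_q$ is the simple module of $\SL(2)$ of highest weight
$(q+1)\omega_1$, where $q>1$ is a power of $p$. Triality carries $\Spin(7)$ and
$\Sp(4)\otimes\Sp(2)$ in $\SO(8)$ to $\SO(7)$ and $\SO(5)\times\SO(3)$, as one
sees by restricting a half-spin module to the latter groups.

For $p=2$ the usual conventions apply. The group $\SO(2n-1)\subset\SO(2n)$ is
the stabilizer of a non-singular vector. The bijective isogeny
$\SO(2n+1)\to\Sp(2n)$ matches the entries for these two groups. For odd $m,n$,
the group $\SO(m)\times\SO(n)\subseteq\SO(m+n-1)\subset\SO(m+n)$ is the preimage
of $\Sp(m-1)\times\Sp(n-1)$. Finally, $\C_4\subset\E_6$ lies in $\F_4$. For
$p\ne2$ it is the fixed group of an outer involution.

\section{Preliminaries}

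\subsection{Notation}
Subgroups are closed and reduced, and reductive groups are connected.
Throughout, $H\subseteq G$ are reductive groups with maximal tori
$S\subseteq T$, root systems $\Phi_H$ and $\Phi$, and Weyl groups $W_H$ and
$W$. Since $\Lie H\subseteq\Lie G$, every root of $H$ is the restriction of a
root of $G$. We write $G'$ for the derived group and $H_x$ for the stabilizer
of a point $x$. Roots and weights are labelled as in \cite{Bou}. We put
$d(G)=\dim G/B$, so that
\[
d(\SL(n))=\tfrac12n(n-1),\qquad d(\Sp(n))=\tfrac14n^2,\qquad
d(\SO(n))=\lfloor\tfrac14(n-1)^2\rfloor .
\]
A spherical subgroup obviously satisfies
\begin{equation}\label{eq:dim}
\dim H\ge d(G).
\end{equation}

\subsection{Quoted Results}
Besides the basic theory of reductive groups, their root systems and their
highest weight modules \cite{Bou,Jan}, we use the following.

\begin{itemize}
\item[(Q1)] A spherical subgroup has finitely many orbits on $G/B$
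(\cite{Bri,Vin}; for all $p$ see \cite[Cor.~2.6]{Kn}).
\item[(Q2)] A connected group acting on an irreducible variety without a dense
orbit has a non-constant invariant rational function \cite{Ros}.
\item[(Q3)] If an orbit $Hx$ of a reductive group is affine, then $H_x^\circ$ is
reductive (Matsushima's criterion; for all $p$ see \cite{Ri1}).
\item[(Q4)] Over $\BBC$, the connected fixed group of an involution of a simple
group is spherical, by the Iwasawa decomposition. We also use Cartan's list of
these fixed groups. See \cite[Ch.~VI and~X]{Hel}.
\end{itemize}

\subsection{Basic Properties}
An isogeny induces a bijection of flag varieties and of connected subgroups,
so it preserves sphericality. Central tori of $G$ act trivially on $G/B$ and
may be ignored. The following well-known lemma is used without mention.

\begin{lemma}
Let $H\subseteq K\subseteq G$ be reductive, with $H$ spherical in $G$. Then $K$
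is spherical in $G$, and $H$ is spherical in $K$.
\end{lemma}

\begin{proof}
The first claim is clear. A Borel subgroup $B_K$ of $K$ fixes some $x\in G/B$,
and $K_x=B_K$ because $K_x$ is solvable. So $K/B_K$ injects equivariantly into
$G/B$, and (Q1) gives the second claim.
\end{proof}

\section{A Criterion for Sphericality}

\begin{theorem}\label{thm:crit}
For reductive groups $H\subseteq G$ the following are equivalent.
\begin{itemize}
\item[(i)] $H$ is spherical in $G$.
\item[(ii)] $C_H(A)$ is spherical in $C_G(A)$ for every subtorus $A\subseteq S$.
\item[(iii)] $\dim C_H(A)/A\ge d(C_G(A))$ for every subtorus $A\subseteq S$.
\end{itemize}
\end{theorem}

\begin{proof}
Recall that $(G/B)^A$ is the union of the $C_G(A)$-orbits of the $T$-fixed
points, and that each of these orbits is a flag variety of $C_G(A)$.

(i)$\Rightarrow$(ii). By (Q1) it suffices to show, for $x\in(G/B)^A$, that
$(Hx)^A$ consists of finitely many $C_H(A)$-orbits. Choose maximal tori $S_x$
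of $H_x$ and $S_1$ of $H$ with $A\subseteq S_x\subseteq S_1$. If $A$ fixes
$h^{-1}x$, then $hAh^{-1}\subseteq H_x$. After multiplying $h$ on the left by an
element of $H_x$, we have $hAh^{-1}\subseteq S_x$. Then $S_1$ and $h^{-1}S_1h$
are maximal tori of $C_H(A)$, whence $h\in N_H(S_1)C_H(A)$. So $h^{-1}x$ lies in
$C_H(A)N_H(S_1)x$, which is a finite union of $C_H(A)$-orbits.

(ii)$\Rightarrow$(iii). The torus $A$ acts trivially on the flag variety of
$C_G(A)$.

(iii)$\Rightarrow$(i). Condition (iii) passes to the pair
$C_H(A)\subseteq C_G(A)$: for a subtorus $A_1\subseteq S$, apply it to $AA_1$.
By induction on $\dim G$, we may therefore assume that $C_H(A)$ is spherical in
$C_G(A)$ whenever $A$ is not central in $G$.

Suppose that $H$ is not spherical. By (Q2) there is a non-constant
$H$-invariant rational function $f$ on $G/B$. Its polar divisor is effective,
so the associated line bundle, together with all its sections, is pulled back
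from an ample bundle on some $X=G/P$ \cite[II.4.4--4.6]{Jan}. Hence $f$ is a
regular function on an $H$-stable \emph{affine} open subset $X_0\subseteq X$,
namely the complement of its poles.

Let $c\in f(X_0)$, and choose an orbit $Hx\subseteq f^{-1}(c)$ that is closed in
$X_0$. This orbit is affine, so $H_x^\circ$ is reductive by (Q3). Let $Z$ be the
largest subtorus of $S$ that is central in $G$. Then (iii) gives
\[
\dim Hx<\dim X\le d(G)\le\dim H/Z .
\]
Thus the reductive group $H_x^\circ/Z$ is non-trivial, and $H_x$ contains a torus
$A\supsetneq Z$. Moving $x$ in its orbit, we may take $A\subseteq S$. So every
value of $f$ is attained at a fixed point of a non-central subtorus
$A\subseteq S$.

By Borel's fixed point theorem, $(G/B)^A$ maps onto $X^A$. Hence $X^A$ is the
union of the $C_G(A)$-orbits $Y$ of the $T$-fixed points of $X$. Only finitely
many varieties $Y$ arise as $A$ varies, because there are only finitely many
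groups $C_G(A)\supseteq T$. By the induction hypothesis each $Y$ has a dense
$C_H(A)$-orbit, so $f$ is constant on $Y\cap X_0$. Therefore $f(X_0)$ is finite,
a contradiction.
\end{proof}

We restate (iii) in terms of roots. Let $\Xi$ be the rational character space
of $S$. Subtori $A\subseteq S$ correspond to subspaces $E=A^\perp\subseteq\Xi$.
Let $\nu_G(E)$ be the number of pairs $\pm\beta\in\Phi$ with $\beta|_S\in E$,
and let $\nu_H(E)$ be the number of pairs $\pm\alpha\in\Phi_H\cap E$. Then
\emph{$H$ is spherical if and only if}
\begin{equation}\label{eq:crit}
\nu_G(E)\le\dim E+2\nu_H(E)\qquad\text{for all subspaces }E\subseteq\Xi .
\end{equation}
This condition involves only the lines spanned by the roots of $H$ and by the
restricted roots of $G$. Three small cases recur. For spherical $H$:

\begin{itemize}
\item[(R0)] No root of $G$ vanishes on $S$.
\item[(R1)] A line $\ell$ with $\nu_G(\ell)\ge2$ contains a root of $H$.
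\item[(R2)] A plane $E$ with $\nu_G(E)\ge3$ contains a root of $H$.
\end{itemize}

\begin{lemma}\label{lem:proj}
Let $H$ lie in a parabolic subgroup $P=L\ltimes U$, where $L\supseteq S$ is a
Levi subgroup, and let $H^*$ be the projection of $H$ to $L$.
\begin{itemize}
\item[(i)] $H$ is spherical in $G$ if and only if $H^*$ is.
\item[(ii)] If no $S$-weight of $\Lie U$ is a rational multiple of a root of
$H^*$, then $H=H^*$.
\end{itemize}
\end{lemma}

\begin{proof}
The unipotent normal subgroup $H\cap U$ of $H$ is finite. So $H\to H^*$ is an
isogeny which is the identity on $S$, and the roots of the two groups span the
same lines. Now (i) follows from \eqref{eq:crit}. For (ii), note that $H$ is
generated by $S$ and the groups $C_H(A)$ with $A=(\ker\alpha)^\circ$,
$\alpha\in\Phi_H$. The hypothesis says that $C_U(A)=1$, so
$C_H(A)\subseteq C_P(A)\subseteq L$.
\end{proof}

\section{Sphericality of the Listed Subgroups}

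We begin with derived groups of Levi subgroups. The argument for (ii) is the
familiar one with strongly orthogonal roots.

\begin{lemma}\label{lem:levi}
Let $G$ be simple, and let $L$ be the Levi subgroup of the maximal parabolic
subgroup attached to a fundamental weight $\omega$.
\begin{itemize}
\item[(i)] If $-\omega\in W\omega$, then $L'$ is not spherical.
\item[(ii)] If $-\omega\notin W\omega$, $G$ is simply laced and $\omega$ is
minuscule, then $L'$ is spherical.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Borel--Weil module of highest weight $\omega$ has extremal vectors of
weights $\omega$ and $-\omega$. Both are fixed by $L'$, so their quotient is a
non-constant invariant rational function on $G/B$.

(ii) Call a root $\beta$ even or odd according to the parity of
$\langle\omega,\beta^\vee\rangle$. The even roots are those of $L$. For a
subspace $F$ of the rational character space of $T$, let $\delta(F)$ be the
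number of odd pairs $\pm\beta$ in $F$ minus the number of even ones. For $H=L'$,
condition \eqref{eq:crit} says that $\delta(F)<\dim F$ whenever $\omega\in F$.

If $F$ contains no odd root, then $\delta(F)\le0$. If $\gamma\in F$ is odd, then
$s_\gamma\beta=\beta\pm\gamma$ has the opposite parity to $\beta$ for every root
$\beta\ne\pm\gamma$ not orthogonal to $\gamma$. Hence
$\delta(F)=1+\delta(F\cap\gamma^\perp)$. By induction $\delta(F)\le\dim F$, and
equality forces $F$ to have a basis of orthogonal roots. In that case the
product of their reflections is $-1$ on $F$, so $\omega\notin F$.
\end{proof}

\begin{proposition}\label{prop:sound}
All subgroups in Tables~\ref{tab:cl} and~\ref{tab:ex} are spherical.
\end{proposition}

\begin{proof}
For an entry in a left-hand column, the functions $\nu_G$ and $\nu_H$ do not
depend on $p$. By \eqref{eq:crit} and (Q4), all entries that are symmetric over
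$\BBC$ (up to isogeny) are therefore spherical. The pairs
\[
\GL(n)\subset\SO(2n+1),\quad \Gm\times\Sp(2n-2)\subset\Sp(2n),\quad
\Sp(2n)\subset\SL(2n+1)
\]
have the same functions $\nu_G,\nu_H$ as the symmetric pairs
\[
\GL(n)\subset\Sp(2n),\quad \SO(2)\times\SO(2n-1)\subset\SO(2n+1),\quad
\SO(2n+1)\subset\SL(2n+1).
\]
So they are spherical, and hence so is $\Gm\cdot\Sp(2n)\subset\SL(2n+1)$.
Lemma~\ref{lem:levi}(ii) covers $\SL(m)\times\SL(n)$, $\SL(n)\subset\SO(2n)$ and
$\D_5\subset\E_6$.

In the following cases $\nu_G(0)=0$. Define the \emph{excess} of a line $\ell$ as
$\nu_G(\ell)-2\nu_H(\ell)$. We must check that the total excess of the lines in
any subspace $E$ is at most $\dim E$. Only non-zero excesses are listed.

(a) $\A_2\subset\G_2$ and $\G_2\subset\SO(8)$. The excess is $1$ on the three
short root lines of $\G_2$ and $-1$ on the three long ones, so the condition
holds. It follows that $\G_2\subset\SO(7)$ is spherical too.

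(b) $\Spin(7)\subset\SO(9)$. The excess is $1$ on the four lines through
$e_1\pm e_2\pm e_3$, any three of which are independent. It is $-1$ on the six
lines through the long roots $e_i\pm e_j$.

(c) $\SO(2)\times\Spin(7)\subset\SO(10)$. Let $t$ be a weight of $\SO(2)$. The
excess is $1$ on the lines through the eight vertices
$t+\frac12(\pm e_1\pm e_2\pm e_3)$ of a cube, and $-1$ on the six long root
lines. The total is $2$. A proper subspace contains at most four vertices. Any
three vertices are independent, and two of the three differ by a face diagonal,
which is a long root.

(d) $\G_2\times\Sp(2)\subset\Sp(8)$, $p=2$. Let $\pm t$ be the weights of
$\Sp(2)$. The excess is $1$ on the lines through the six vertices $t+\mu$ of a
hexagon, where $\mu$ runs over the short roots of $\G_2$. It is $-1$ on $\BBQ t$
and on the three long root lines. The total is $2$, and a plane contains at
most two vertices.

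(e) $\Delta_q\SL(2)\subset\SO(4)$. There is just one line, and its excess is $0$.

Each remaining entry of a right-hand column corresponds to a pair already
treated, under $\SO(2n+1)\to\Sp(2n)$ or under the exceptional isogeny of $\F_4$
or $\G_2$.
\end{proof}

\section{Irreducible Spherical Subgroups of Classical Groups}

In this section and the next, $G$ is classical with natural module $V$ of
dimension $n$. Because of the isogeny $\SO(2m+1)\to\Sp(2m)$, we may and do
exclude odd-dimensional orthogonal groups $G$ when $p=2$.

\begin{proposition}\label{prop:irr}
Let $H\subsetneq G$ be irreducible on $V$ and satisfy \eqref{eq:dim}. Then the
pair is one of the following.
\begin{itemize}
\item $\SO(n)$ or $\Sp(n)$ in $\SL(n)$.
\item $\Delta_q\SL(2)\subset\SO(4)$; $\G_2\subset\SO(7)$; $\Spin(7)$ or
$\Sp(4)\otimes\Sp(2)$ in $\SO(8)$.
\item For $p=2$: $\SO(n)\subset\Sp(n)$; $\G_2\subset\Sp(6)$;
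$\Spin(7)\subset\Sp(8)$.
\end{itemize}
\end{proposition}

\begin{proof}
The group $H$ is semisimple, and $4\dim H\ge n(n-2)$. Regard $V$ as a module for
the simply connected cover of $H$. Twisting $V$ by a Frobenius morphism or a
diagram automorphism does not change the image of this group. By Steinberg's
tensor product theorem \cite[II.3.17]{Jan}, there are two cases.

\emph{Case 1: $V=V_1\otimes V_2$, with simple modules $V_i$ of dimensions
$a\ge b\ge2$ which are self-dual if $V$ is.} If $G=\SL(n)$, then
$a^2+b^2-2\ge\dim H\ge\frac12ab(ab-1)$. This forces $a=b=2$ and $H=\SO(4)$.

Otherwise each $V_i$ carries an invariant non-degenerate form, which is
symmetric or alternating (alternating if $p=2$). Hence
$a(a+1)+b(b+1)\ge\frac12ab(ab-2)$, which gives $b=2$ and $a\le4$.
\begin{itemize}
\item If $a=4$, then $\dim H\ge12$, so $H=\Sp(4)\otimes\Sp(2)$. As
$13<d(\Sp(8))$, we have $G=\SO(8)$.
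\item If $a=3$, then $G=\Sp(6)$ and $\dim H\le6<9$, which is impossible.
\item If $a=2$, then $H\subseteq\Sp(2)\otimes\Sp(2)=\SO(4)$. Either $H=\SO(4)$,
$G=\Sp(4)$ and $p=2$, or $H=\Delta_q\SL(2)$ and $G=\SO(4)$.
\end{itemize}

\emph{Case 2: $H$ is simple and the highest weight $\lambda$ of $V$ is
restricted} (no condition if $p=0$). Compare the bound
$n\le1+\sqrt{4\dim H+1}$ with the least size of a non-zero $W_H$-orbit of
weights:
\[
\begin{array}{l|cccccccc}
H&\A_r&\B_r,\C_r\ (r\ge2)&\D_r\ (r\ge4)&\G_2&\F_4&\E_6&\E_7&\E_8\\
\hline
n\le&2r+2&3r+1&3r-1&8&15&18&24&32\\
\text{least orbit}&r+1&2r&2r&6&24&27&56&240
\end{array}
\]
The last four types are excluded. Suppose that $V$ has two non-zero orbits of
weights. Then $H=\A_r$, $n=2r+2$, and $\lambda$ is a multiple of $\omega_1$ or
$\omega_r$. Since $\dim H<(r+1)^2=d(\Sp(n))$, we have $G=\SO(n)$. Self-duality
then gives $r=1$ and $\lambda=3\omega_1$. But this module is not orthogonal.

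So $W_H\lambda$ is the only non-zero orbit. If
$\langle\lambda,\alpha^\vee\rangle\ge2$ for a simple root $\alpha$, then
$\lambda-\alpha$ is a weight shorter than $\lambda$. It must be $0$, and
$H=\SO(3)$. Otherwise $\lambda$ is a sum of distinct fundamental weights. Up to
diagram automorphisms, and with $\A_3=\D_3$ and $\B_2=\C_2$, the bound on
$|W_H\lambda|$ leaves the natural modules of the classical groups and
\[
(\A_2,\omega_1+\omega_2),\quad(\A_4,\omega_2),\quad(\C_3,\omega_3),\quad
(\G_2,\omega_2),\quad(\B_3,\omega_3),\quad(\G_2,\omega_1).
\]
The first has $n\ge7>6$. The second is not self-dual, and $24<d(\SL(10))$. The
third and fourth have a second non-zero orbit unless $p=2$ and $p=3$,
respectively, and then they have the same images as the last two.

Thus $H$ is $\SO(n)$, $\Sp(n)$, $\Spin(7)$ with $n=8$, or $\G_2$ with $n=7$
($n=6$ if $p=2$). For $\Spin(7)$ and $\G_2$, \eqref{eq:dim} excludes $G=\SL(n)$.
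Also $\G_2$ does not embed in $\SO(6)$, which is of type $\A_3$. Finally, $V$ can
be both orthogonal and symplectic only if $p=2$. This leaves the stated pairs.
\end{proof}

\section{Reducible Spherical Subgroups of Classical Groups}

\begin{proposition}\label{prop:SL}
Every reducible spherical subgroup $H$ of $G=\SL(n)$ occurs in
Table~\ref{tab:cl}.
\end{proposition}

\begin{proof}
A Levi subgroup with three blocks violates (R2). By Lemma~\ref{lem:proj}(i), $V$
therefore has exactly two composition factors, of dimensions $a$ and $b$, and
the projection $H^*\subseteq L=S(\GL(a)\times\GL(b))$ is spherical. Let
$H_1\subseteq\SL(a)$ and $H_2\subseteq\SL(b)$ be the projections of $(H^*)'$.
They are irreducible and spherical.

Suppose that $H_1\ne\SL(a)$. By Proposition~\ref{prop:irr}, $H_1$ is $\SO(a)$ or
$\Sp(a)$, and $\Gm H_1\times\GL(b)$ is spherical in $\GL(a+b)$. Apply
Theorem~\ref{thm:crit}(ii) to diagonal subtori of $\GL(b)$ and of $H_1$. This
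allows us to lower $b$ arbitrarily, and to lower $a$ by any even number. Modulo
scalars,
\begin{itemize}
\item $\Gm\SO(a)\times\GL(1)$ has dimension $\frac12a(a-1)+1<d(\SL(a+1))$;
\item $\Gm\Sp(4)\times\GL(2)$ has dimension $14<d(\SL(6))$.
\end{itemize}
Hence $H_1=\Sp(a)$ and $b=1$, so that $H^*$ is $\Sp(a)$ or $\Gm\cdot\Sp(a)$. The
case $H_2\neq\SL(b)$ is symmetric.

Now let $H_1=\SL(a)$ and $H_2=\SL(b)$. If $H^*\not\supseteq L'$, then $a=b\ge2$
and $\dim H^*\le a^2<d(G)$. So $H^*=L$ or $H^*=L'$, and in the latter case
$a\ne b$ by Lemma~\ref{lem:levi}(i).

It remains to recover $H$ from $H^*$. The weights of $\Lie U$ are the
differences of a weight of one block and a weight of the other. Among the groups
just found, such a difference is a multiple of a root of $H^*$ only for
$H^*=\Sp(2m)\subset\SL(2m+1)$ with $m\ge1$. In all other cases $H=H^*$ by
Lemma~\ref{lem:proj}(ii).

So let $H^*=\Sp(2m)$ and $H\ne H^*$. Then $V$ is a non-split extension with
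weights $0,\pm e_1,\dots,\pm e_m$, where the $e_i$ form a basis of the character
group of $S$. After dualizing if necessary, the zero weight space is a
submodule. Some root subgroup of $H$ does not preserve the sum of the other
weight spaces, so some $e_i$ is an integer multiple of a root, and hence is a
root. The roots of $H$ are restrictions of roots of $G$ and span the same lines
as those of $H^*$. They are therefore $\pm e_i$ and $\pm e_i\pm e_j$, and $H$ has
type $\B_m$.

Being non-split, $V$ is generated by its highest weight vector, of weight $e_1$.
So $V$ is a quotient of the corresponding Weyl module \cite[II.2.13]{Jan}, which
is the natural module of $\SO(2m+1)$. The dimensions agree, so $H=\SO(2m+1)$,
and $p=2$ because $V$ is reducible. The dual subgroup fixes no non-zero vector
and forms a second class.
\end{proof}

Now let $G=G(V)$ be $\SO(V)$ or $\Sp(V)$. For a non-degenerate subspace $V_1$,
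write $G(V_1)$ for the group of the same kind. Suppose that $K\times G(V_2)$ is
spherical in $G(V_1\perp V_2)$. Write $V_2=V_2'\perp V_2''$ with $\dim V_2''$
even, and apply Theorem~\ref{thm:crit}(ii) to a maximal torus of $G(V_2'')$. It
shows that $K\times G(V_2')$ is spherical in $G(V_1\perp V_2')$. We call this
\emph{shrinking} the factor $G(V_2)$. A factor $\SO(2m-1)\subset\SO(2m)$ can be
shrunk in the same way when $p=2$.

\begin{proposition}\label{prop:SOSp}
Every spherical subgroup $H\subsetneq G(V)$ occurs in Table~\ref{tab:cl} and
satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $H$ is irreducible.
\item[(b)] $n=2m$ and $H\subseteq\GL(m)$.
\item[(c)] $H\subseteq G(V_1)\times G(V_2)$, where $V=V_1\perp V_2$ and
$V_1,V_2\ne0$.
\item[(d)] $p=2$, $G=\SO(n)$ and $H\subseteq\SO(n-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $n$. The groups $\Sp(2)$ and $\SO(n)$ with $n\le3$ are
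immediate. The group $\SO(4)$ is isogenous to $\SL(2)\times\SL(2)$. Its proper
reductive subgroups of dimension at least $2$ are the maximal tori, the groups
$\GL(2)$, the diagonals $\SO(3)$ and $\Delta_q\SL(2)$, and the two simple
factors, which are not spherical. We exclude these small groups $G$ from now on.

Let $V_0$ be a minimal non-zero $H$-submodule. If $V_0$ is non-degenerate, then
(a) or (c) holds. Otherwise $V_0\subseteq V_0^\perp$. If $p=2$ and an orthogonal
group's quadratic form does not vanish on $V_0$, then its square root is an
invariant linear form on $V_0$. In that case $V_0$ is a line and (d) holds. The
only other possibility is
\begin{itemize}
\item[(e)] $H$ stabilizes a totally singular subspace $V_0\ne0$.
\end{itemize}
Case (a) is Proposition~\ref{prop:irr}.

\emph{Case (b).} If $G=\Sp(2m)$, then $\dim\GL(m)=d(G)$, so $H=\GL(m)$. If
$G=\SO(2m)$ with $m\ge3$, then by \eqref{eq:dim} the image of $H$ in $\PGL(m)$ is
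a spherical subgroup of codimension at most $m$. The proper spherical subgroups
of $\SL(m)$ are now known, and all have larger codimension. So $H$ is $\GL(m)$
or $\SL(m)$. In the second case $m$ is odd by Lemma~\ref{lem:levi}(i).

\emph{Case (c).} Let $n_i=\dim V_i$, and let $H_i\subseteq G(V_i)$ be the
projections of $H$. They are spherical, and $H_1\times G(V_2)$ is spherical in
$G$. Suppose that $H_1\ne G(V_1)$. By induction, $H_1$ satisfies one of
(a)--(d).

If $H_1$ satisfies (c) or (d), then $G$ has a spherical subgroup that is a
product of three classical factors, where in case (d) one factor is $\SO(1)$.
Shrink each of them to degree $1$ or $2$. In the symplectic case we reach
$\Sp(2)^3\subset\Sp(6)$, which violates (R2) in the plane
$\langle e_1-e_2,e_2-e_3\rangle$. In the orthogonal case we reach a torus of
dimension $s-3$ in $\SO(s)$ with $3\le s\le6$, which violates \eqref{eq:dim}.

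Let $H_1\subseteq\GL(m)$ with $n_1=2m\ge4$. If $n_2\ge2$, let $f$ be a non-zero
weight of $G(V_2)$ on $V_2$. Then $\GL(m)\times G(V_2)$ violates (R2) in the
plane $\langle e_1+f,e_2-f\rangle$. So $n_2=1$, and $H=\GL(m)\subset\SO(2m+1)$ by
\eqref{eq:dim}. We set this entry aside. For $m=1$ the only new possibility is
$H_1=\SO(2)\subset\Sp(2)$.

Let $H_1$ be irreducible, and thus given by Proposition~\ref{prop:irr}. The
following values of $n_2$ violate \eqref{eq:dim}. By shrinking, all larger
values are excluded as well.
\[
\begin{array}{l|c|c|c}
H_1\subset G(V_1)&n_2&\dim\bigl(H_1\times G(V_2)\bigr)&d(G)\\
\hline
\Delta_q\SL(2)\subset\SO(4)&1,\,2&3,\,4&4,\,6\\
\Sp(4)\otimes\Sp(2)\subset\SO(8)&1,\,2&13,\,14&16,\,20\\
\G_2\subset\SO(7)&2,\,3&15,\,17&16,\,20\\
\Spin(7)\subset\SO(8)&3,\,4&24,\,27&25,\,30\\
\G_2\subset\Sp(6)&4&24&25\\
\Spin(7)\subset\Sp(8)&2&24&25
\end{array}
\]
Apart from $H_1=\SO(V_1)\subset\Sp(V_1)$, this leaves for $H_1\times G(V_2)$ only
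\[
\G_2\times\SO(1),\quad\Spin(7)\times\SO(1),\quad\Spin(7)\times\SO(2),\quad
\G_2\times\Sp(2).
\]
In these four cases $H_2=G(V_2)$. Indeed, the trivial subgroup of $\SO(2)$
satisfies (c) or (d), and $\dim(\G_2\times\SO(2))<d(\Sp(8))$. The two factors
have nothing in common, so $H=H_1\times H_2$, which is listed.

By symmetry, we may now assume that each $H_i$ is $\SO(V_i)$ or $\Sp(V_i)$. Here
$\SO(V_i)\subset\Sp(V_i)$ requires $p=2$ or $n_i=2$. If $G$ is symplectic, then
$H_1$ and $H_2$ are not both orthogonal, since shrinking would give a spherical
torus in $\Sp(4)$. So $H_1\times H_2$ is listed.

If $H\ne H_1\times H_2$, then $H_1$ and $H_2$ have isogenous non-trivial
quotients. One possibility is $H_1\cong H_2\not\cong\SO(4)$, and then
$\dim H=\dim H_1<d(G)$. The other is that one factor is $\SO(4)$ and the second
is $\SO(3)$, $\Sp(2)$ or $\SO(4)$. Then $\dim H\le6,6,9$, whereas $d(G)=9,9,12$.
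Hence $H=H_1\times H_2$.

\emph{Case (d).} Let $n=2m$. The image of $H$ in $\Sp(n-2)$ is spherical, and so
is known by induction. We may assume that $e_m|_S=0$. For $i<m$ the roots
$e_i\pm e_m$ then have the same restriction, so by (R1) each $e_i|_S$ is a
multiple of a root of $H$. This excludes the images $\GL(m-1)$,
$\SO(2a)\times\Sp(2b)$ with $a\ge1$, and $\Spin(7)$. The image
$\G_2\times\Sp(2)$ is excluded by $17<d(\SO(10))$. What remains is
$\SO(a)\times\SO(n-a)$ with $a$ odd, and $\G_2\subset\SO(8)$.

\emph{Case (e).} The projection $H^*$ to the Levi subgroup
$L=\GL(V_0)\times G(V_0^\perp/V_0)$ is spherical and satisfies (b) or (c). So it
is listed, and it suffices to show that $H=H^*$. Let $Z$ be the centre of
$\GL(V_0)$. If $Z\subseteq H^*$, then the roots of $H^*$ vanish on $Z$ while the
weights of $\Lie U$ do not, and Lemma~\ref{lem:proj}(ii) applies. Otherwise
$H^*\subsetneq ZH^*$ are two listed groups with the same derived group. This
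happens only for $\SL(m)\subset\GL(m)=L$ in $\SO(2m)$, with $m\ge3$ odd. The
weights $e_i+e_j$ of $\Lie U$ are not multiples of roots of $\SL(m)$, so
Lemma~\ref{lem:proj}(ii) applies again.
\end{proof}

\begin{remark}\label{rem:conj}
These arguments also count the conjugacy classes. The invariant form on a simple
module is unique up to a scalar. Together with Witt's theorem, this shows that
each entry in $G(V)$ is unique up to isometries of $V$. So only $G=\SO(2m)$ needs
attention, and there a class splits exactly when the normalizer of $H$ in
$\Or(V)$ lies in $G$.

This is the case for the three irreducible entries: they have only inner
automorphisms, so their normalizer is $\pm H$ by Schur's lemma. For $\GL(m)$ and
$\SL(m)$, an isometry interchanging the two maximal singular subspaces lies in
$G$ exactly when $m$ is even. Every other entry is normalized by a reflection.
\end{remark}

\section{Spherical Subgroups of Exceptional Groups}\label{sec:exc}

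Let $G$ be of exceptional type and let $H\subsetneq G$ be spherical. For
$G=\G_2,\F_4,\E_6,\E_7,\E_8$ we have $d(G)=6,24,36,63,120$.

\begin{proposition}\label{prop:max}
If $\rk H=\rk G$, then $H$ occurs in Table~\ref{tab:ex}.
\end{proposition}

\begin{proof}
The group $H$ is determined by the subset $\Phi_H\subset\Phi$, which is stable
under its own reflections.

Let $G$ be of type $\E$. Consider three roots with sum zero. At least one lies in
$\Phi_H$ by (R2), and if two do, then so does the third. So the function
$\Phi\to\BBZ/2$ which vanishes exactly on $\Phi_H$ is additive, and it extends to
the root lattice. Hence $\Phi_H$ is the root system of the fixed group of an
inner involution over $\BBC$. Cartan's list gives the entries of the table.

For $G=\F_4$ we have $|\Phi_H|\ge20$. Up to conjugacy, the proper subsystems of
this size are $\B_4$, $\C_3\A_1$, $\C_4$, $\B_3\widetilde\A_1$, and the two
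systems $\D_4$ of all long or all short roots. The last two violate (R2). For
$G=\G_2$ we have $|\Phi_H|\ge4$, which leaves $\A_2$, $\A_1\widetilde\A_1$ and
$\widetilde\A_2$. The systems $\C_4$, $\B_3\widetilde\A_1$ and $\widetilde\A_2$
each contain two short roots whose sum is a long root outside $\Phi_H$. The
commutator relation for these roots forces $p=2,2,3$, respectively.
\end{proof}

Now let $\rk H<\rk G$. Then \eqref{eq:dim} excludes $\G_2$ and $\F_4$, and leaves
the following types:
\begin{equation}\label{eq:cand}
\begin{array}{l|l}
G&H\\
\hline
\E_8&\E_7\\
\E_7&\E_6,\ \B_6,\ \C_6,\ \D_6,\ \F_4\G_2\\
\E_6&\B_5,\ \C_5,\ \D_5;\quad K,\ K\Gm,\ K\A_1\ \text{ with }K\in\{\B_4,\C_4,\F_4\}
\end{array}
\end{equation}

Call a root $\alpha$ of $H$ \emph{single} if $\nu_G(\BBQ\alpha)=1$. Then the
centralizers of $(\ker\alpha)^\circ$ in $H$ and in $G$ have the same derived
group. So $\alpha$ lifts to a root of $G$ with the same root subgroup and the
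same coroot. In particular, a subsystem of single roots lifts to a subsystem of
$\Phi$ of the same type. The set of single roots is $W_H$-stable.

\begin{lemma}\label{lem:single}
Let $H_0$ be the derived group of a Levi subgroup of $H$ containing $S$. Let $A$
be the connected centre of this Levi subgroup, and put $M=C_G(A)'$.
\begin{itemize}
\item[(i)] If $\rk H=\rk G-1$ and $H_0$ has type $\A_2$, then the roots of $H_0$
are single.
\item[(ii)] Let $G=\E_6$ and $\rk H=4$. If $H_0$ has type $\B_3$, then its long
roots are single. If $H_0$ has type $\C_3$, then $H_0\subset M$ is
$\Sp(6)\subset\SL(6)$ up to central isogeny.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:crit}(ii), $H_0$ is spherical in $M$. So it projects
non-trivially to every simple factor of $M$. Since
$\rk M\le\rk H_0+\rk G-\rk H<2\rk H_0$, the group $M$ is simple. It has type $\A$
or $\D$, and rank at most $3$ in (i) and at most $5$ in (ii). By the
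classification for classical groups, in (i) the pair is $H_0=M$ or
$\SL(3)\subset\SL(4)$. In (ii) it is $\SO(7)\subset\SO(8)$ up to triality, or
$\Sp(6)\subset\SL(6)$. The roots of $G$ that restrict into the span of the roots
of $H_0$ are those of $M$, and the claims follow.
\end{proof}

\begin{proposition}\label{prop:low}
If $\rk H<\rk G$, then $G=\E_6$ and $H$ has type $\D_5$, $\F_4$ or $\C_4$. Each
type gives a single conjugacy class.
\end{proposition}

\begin{proof}
\emph{Step 1: $\rk H=\rk G-1$, or $H$ has type $\B_4$.} Let $K$ be the simple
factor of $H$ of rank at least $4$. Put $\Delta=\{\pm e_i\pm e_j\}$ if $K$ has
type $\B$ or $\C$, and $\Delta=\Phi_K$ otherwise. By Lemma~\ref{lem:single} the
roots in $\Delta$ are single, so they lift to a subsystem
$\widetilde\Delta\subset\Phi$. As $\Phi$ is simply laced, $K\ne\F_4$. By
\eqref{eq:cand}, $\widetilde\Delta$ is one of the following Levi subsystems, each
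of which is unique up to conjugacy.

\begin{itemize}
\item $\E_7\subset\E_8$ or $\D_6\subset\E_7$. The coroots of $\widetilde\Delta$
generate $S$, and some root of $G$ is orthogonal to $\widetilde\Delta$. This
contradicts (R0).

\item $\E_6\subset\E_7$. This is excluded by Lemma~\ref{lem:levi}(i).

\item $\D_5\subset\E_6$. The roots outside $\widetilde\Delta$ restrict to
half-spin weights, none of which lies in $\BBQ e_1$. So $H$ is the subgroup
$\D_5$ generated by the root subgroups of $\widetilde\Delta$.

\item $\D_4\subset\E_6$, with $K=\B_4$ or $\C_4$. The roots outside
$\widetilde\Delta$ are $\mu\pm\chi_i$ for $i=1,2,3$. Here $\mu$ runs over the
weights of the $i$-th eight-dimensional module of $\D_4$, and the $\chi_i$ are
orthogonal to $\widetilde\Delta$ and have sum zero. Let the first module have
weights $\pm e_j$. Since $K$ has a root in $\BBQ e_1$, we get $\chi_1|_S=0$. Put
$t=\chi_2|_S=-\chi_3|_S$, which may be zero, and
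\[
E=\langle e_1+e_2+e_3,\ e_4,\ t\rangle .
\]
The roots $\pm e_4\pm\chi_1$ contribute $2$ to $\nu_G(E)$, and the four half-spin
weights in $E$ contribute $4$. No root of $G$ vanishes on $S\cap K$, so all
roots of $H$ belong to $K$, and $\nu_H(E)=1$. As $6>3+2$, this contradicts
\eqref{eq:crit}.
\end{itemize}

\emph{Step 2: $G=\E_6$ and $H$ has type $\F_4$ or $\C_4$.} We have to prove
uniqueness. Both groups have a Levi subgroup $AH_0$ with $H_0$ of type $\C_3$. By
Lemma~\ref{lem:single}(ii), we may fix it as the subgroup $A\cdot\Sp(6)$ of a
Levi subgroup $A\cdot\SL(6)$ of $G$. This also fixes $S$.

The non-zero weights of $A$ on $\Lie G$ are $\pm t$, with weight spaces
$\bigwedge^3k^6$, and $\pm2t$, with one-dimensional weight spaces. So the
restricted roots are
\begin{align*}
&\pm2e_i,\quad\pm2t,\quad\pm t\pm e_1\pm e_2\pm e_3&&\text{(once each)},\\
&\pm e_i\pm e_j,\quad\pm t\pm e_i&&\text{(twice each)}.
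\end{align*}

Let $H=\F_4$. Its $24$ long roots are conjugate to $2e_1$, hence single, so they
fill the first row. Their root subgroups are thus prescribed root subgroups of
$G$. Together with $H_0$ they generate $H$.

Let $H=\C_4$. Its roots outside $H_0$ must be $\pm2t$ and $\pm t\pm e_i$. So $H$
is generated by $H_0$, the root subgroups of $G$ for $\pm2t$, and its own root
subgroup $U_\alpha$ for $\alpha=t+e_1$. The group $U_\alpha$ lies in
$U_\beta\times U_{\beta'}$, where $\beta,\beta'$ are the two roots of $G$
restricting to $\alpha$. By $S$-equivariance it is a linear subspace there, so it
is determined by its Lie algebra. In terms of a symplectic basis $v_{\pm i}$ of
$k^6$, this Lie algebra is a line in the weight space
\[
v_1\wedge\langle v_2\wedge v_{-2},\ v_3\wedge v_{-3}\rangle\subset\textstyle\bigwedge^3k^6 .
\]
The subgroup $\Sp(4)\subset H_0$ with roots in $\langle e_2,e_3\rangle$ commutes
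with $U_\alpha$. Its fixed vectors in $\bigwedge^2k^4$ form a single line. Hence
$U_\alpha$, and with it $H$, is uniquely determined.
\end{proof}

The Theorem is now proved. The listed subgroups are spherical by
Proposition~\ref{prop:sound}. For classical $G$, the list is complete by
Propositions~\ref{prop:irr}, \ref{prop:SL} and~\ref{prop:SOSp}, and the
remaining classes are counted in Remark~\ref{rem:conj}. For exceptional $G$, it
is complete by Propositions~\ref{prop:max} and~\ref{prop:low}.

\end{document}
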